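# A Hörmander theorem for randomly switched parabolic equations, and mixing of Navier–Stokes flow driven by one on–off force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semilinear parabolic equations whose right-hand side switches among finitely many choices at random, state-dependent rates. Known ergodic theorems for such processes assume either finite dimension or contraction on average. We prove a spectral gap with neither assumption. If the linearised equation has a squeezing property, a bracket or Kalman condition at one accessible point suffices, for arbitrary rates. Without squeezing, the bracket condition at every point suffices for fast switching. We prove squeezing for the Navier–Stokes equations on the two-sphere. As a consequence, a fluid on a rotating sphere is exponentially mixing at every viscosity when one generic force, supported in an arbitrarily small cap, is switched on and off at random. We also treat the torus, and spatial gene networks with arbitrarily strong feedback.

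## 1. Introduction

### Known results

A randomly switched system follows one of finitely many semiflows and changes semiflow at random times. The basic question is when it forgets its initial state.

*In finite dimension*, Bakhtin and Hurth [2] and Benaïm, Le Borgne, Malrieu and Zitt [5] showed that a Hörmander bracket condition at one accessible point gives a unique invariant measure. On a compact state space, the strong form of the condition gives exponential convergence [5]; see also [4]. These proofs produce Lebesgue densities and do not extend to infinite dimension.

*In infinite dimension*, Czapla, Horbacz and Wojewódka [7], motivated by spatial models of gene expression, assumed contraction on average instead. They proved exponential ergodicity of the post-jump chain and asked about continuous time. A continuous-time result was obtained in [8], again under contraction; see also Cloez and Hairer [6]. Contraction is a smallness assumption, and it is not available for strong feedback or high Reynolds number.

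*For non-contracting PDEs with degenerate noise*, the following cases of the Navier–Stokes equations are known.

- Hairer and Mattingly [9, 10] proved exponential mixing for white noise on a few modes, on the torus and the sphere.
- Kuksin, Nersesyan and Shirikyan [16] treated bounded coloured noise.
- Peng, Zhai and Zhang [21] proved unique ergodicity for jump noise of infinite activity.
- Spatially localised noise is treated in [19, 22], and kicks and compound Poisson noise in [17]. There the required number of noise modes depends on the parameters of the flow.

The first three results, like the recent criteria of [18], use that the derivative of the solution with respect to the noise has dense range. For random switching this derivative always has finite rank, and it is zero with positive probability.

### New results

We prove infinite-dimensional versions of the theorems of [2, 5] with no contraction assumption. They are Theorems 2 and 3 below. Here is their main application.

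Let $M$ be the unit sphere $S^2$, with Cartesian coordinates $(x,y,z)$, or the torus $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$. Let $L^2_0$ be the space of mean-zero functions in $L^2(M)$, and put $\{a,b\}=\nabla^\perp a\cdot\nabla b$. Consider the vorticity equation
$$\partial_t w+\{\Delta^{-1}w,\;w+2\Omega z\}=\nu\Delta w+f_{i(t)}. \tag{1.1}$$
Here $\Omega$ is the rotation speed, and $\Omega=0$ on the torus. The forces $f_i$ are smooth and have mean zero. The regime $i(t)$ jumps along the edges of a strongly connected directed graph on a finite set $I$. The rates $q_{ij}(w)$ are positive, bounded and Lipschitz on $L^2_0$.

Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$, and $Y_k^m$ its usual complex basis relative to the $z$-axis.

**Theorem 1.** *Let $\nu>0$ be arbitrary, and let $f_0=0$ for some regime $0\in I$. Assume one of the following.*

*(a) $M=S^2$, $\Omega\ne0$, and for all $k\ge1$ and $|m|\le k$ there is $i$ with $\langle f_i,Y_k^m\rangle\neq0$. The rates are arbitrary.*

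*(b) $M=S^2$, $\Omega\in\mathbb R$, and $\operatorname{span}\{f_i\}$ contains $\mathcal H_1$, a nonzero element of $\mathcal H_2$ and a nonzero element of $\mathcal H_3$. The rates are arbitrary.*

*(c) $M=\mathbb T^2$, and $\operatorname{span}\{f_i\}$ contains $\cos x_1$, $\sin x_1$, $\cos(x_1+x_2)$ and $\sin(x_1+x_2)$. The rates lie in $[\lambda,\Gamma\lambda]$, where $\Gamma\ge1$ and $\lambda\ge\lambda_0(\nu,(f_i),\Gamma)$.*

*Then $(w(t),i(t))$ has a unique invariant probability measure $\mu$ on $L^2_0\times I$. There are $C,\gamma>0$ such that, for every initial state and every bounded Lipschitz $g$,*
$$|\mathbb E\, g(w(t),i(t))-\mu(g)|\le C\,(1+\|w(0)\|_{L^2})\,e^{-\gamma t}\,(\|g\|_\infty+\operatorname{Lip}g).$$

In (a) one may take $I=\{0,1\}$ and $f_1=\Delta\psi$, with $\psi$ supported in any given closed cap. Indeed, $Y_k^m$ is analytic, so it does not vanish identically on the cap. By Baire's theorem, a generic smooth $\psi$ supported there has all its coefficients nonzero. The body force $\nabla^\perp\psi$ is then supported in the cap. The same $\psi$ works for every viscosity, every nonzero amplitude and all rates.

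Theorem 12 gives a similar result for gene networks in a three-dimensional cell. To my knowledge, Theorems 1, 2, 3 and 12 and Proposition 11 are new.

**Scope.** The constants are not explicit, and slow switching on the torus remains open. We assume parabolic smoothing and do not allow the continuous component to jump. So our results do not contain those of [7, 8].

### Method

Moving one switching time moves the final state in one direction. These directions span a finite-dimensional *control space*. We show that mixing follows when the linearised flow contracts on average modulo this space.

Near a point where the bracket condition holds, a quick sequence of switchings makes the control space approximate any given number of low modes. Such sequences are very rare. A single gain from each need not offset the expansion between them. Squeezing shows that *one* such sequence gives exponential contraction at *all* later times, provided the switching times are moved in a way that depends on the future.

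Several ingredients are borrowed. Differentiation in switching times comes from [2, 5], the regularised control from [9], and the change of variables in the noise from [16, 22]. Quadratic cones come from the theory of inertial manifolds [20].

## 2. The general theorems

Let $H$ be a real separable Hilbert space with norm $|\cdot|$. Let $A$ be a positive self-adjoint operator with compact inverse. Let $H^s$ be the associated scale, with norms $|u|_s=|A^{s/2}u|$, and put $H^\infty=\bigcap_sH^s$.

Let $\mathcal E$ be the edge set of a strongly connected directed graph, without loops, on a finite set $I$ with $|I|\ge2$. For $i\in I$ put $F_i(u)=-Au+N_i(u)$. We assume throughout:

- **(S1)** $N_i:H^s\to H^{s-1}$ is $C^\infty$ for every integer $s\ge0$.
- **(S2)** There is a nonempty set $Y\subset H^\infty$, closed in $H$ and bounded in every $H^s$, that is forward invariant under the semiflow $\Phi_i^t$ of each equation $u'=F_i(u)$.
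- **(S3)** For $(i,j)\in\mathcal E$, the rate $q_{ij}:Y\to(0,\infty)$ is Lipschitz for $|\cdot|$.

The set $Y$ is compact in every $H^s$, and all these topologies agree on it.

The process $X_t=(u(t),i(t))$ lives on $\mathcal X=Y\times I$. It solves $u'=F_{i(t)}(u)$, and its regime jumps from $i$ to $j$ at rate $q_{ij}(u(t))$. Let $P_t$ be its semigroup.

Give $\mathcal X$ the metric $d=|u-\tilde u|+\mathbf 1_{i\ne\tilde\imath}$. For $0<\alpha\le1$, let $C^\alpha$ be the space of $\alpha$-Hölder functions, with norm $\|g\|_\alpha=\|g\|_\infty+[g]_\alpha$. The process has a **spectral gap** if there are a probability measure $\mu$, an exponent $\alpha$ and $C,\gamma>0$ such that
$$\|P_tg-\mu(g)\|_\alpha\le Ce^{-\gamma t}\|g\|_\alpha\qquad(g\in C^\alpha,\ t\ge0).$$
Then $\mu$ is the unique invariant measure, and it attracts exponentially in the Fortet–Mourier distance used in [7].

A point $p\in Y$ is **accessible** if, for each $u\in Y$, finite compositions of the semiflows bring $u$ arbitrarily close to $p$.

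Write $[F,G]=DG\cdot F-DF\cdot G$. A *symbol* of length $|b|=\ell\ge0$ is a list $b=(j_1,\dots,j_\ell;e)$ with $j_1,\dots,j_\ell\in I$ and $e=(i,j)\in\mathcal E$. Put
$$G_b=[F_{j_1},[\dots,[F_{j_\ell},F_i-F_j]\dots]].$$
By (S1), $G_b$ is smooth from $H^{s+2\ell+2}$ to $H^s$ for all $s\ge0$. We use two nondegeneracy conditions.

- **(H) at $u$.** The vectors $G_b(u)$ span a dense subspace of $H$.
- **(K) at $p$.** For some regime $0\in I$ we have $F_0(p)=0$, and the vectors $e^{tL}F_j(p)$, with $t>0$, $j\in I$ and $L=DF_0(p)$, span a dense subspace of $H$.

A *trajectory* is a solution in $Y$ of $u'=F_{i(t)}(u)$ with $i(\cdot)$ piecewise constant. Let $J_{r,t}$ be the propagator of its linearisation
$$\xi'=-A\xi+B(t)\xi,\qquad B(t)=DN_{i(t)}(u(t)).$$
The squeezing property says that adjoint solutions either decay or have a definite share of low modes.

- **(Sq)** There are $C_0,\kappa>0$ such that, for all trajectories, all $t\le T$ and all $\psi\in H$,
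$$|J_{t,T}^*\psi|\le C_0|J_{t,T}^*\psi|_{-1}+C_0e^{-\kappa(T-t)}|\psi|.$$

This is not a contraction assumption. It holds automatically in finite dimension.

**Theorem 2 (arbitrary rates).** *Assume (Sq), and assume (H) or (K) at one accessible point. Then the process has a spectral gap.*

**Theorem 3 (fast switching).** *Assume (H) at every point of $Y$. For each $\Gamma\ge1$ there is $\lambda_0$ such that the following holds whenever $\lambda\ge\lambda_0$ and $\lambda\le q_{ij}\le\Gamma\lambda$ for all $(i,j)\in\mathcal E$.*

*There are finitely many ergodic measures. On Lipschitz functions, $P_t$ converges exponentially in operator norm to a finite-rank projection. If an accessible point exists, the process has a spectral gap.*

**Corollary 4.** *If the process has a spectral gap, then $\int_0^tg(X_s)\,ds$ satisfies the strong law of large numbers and the central limit theorem, for every initial state and every real $g\in C^\alpha$.*

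*Proof.* Assume $\mu(g)=0$ and put $\hat g=\int_0^\infty P_tg\,dt$. Then $\hat g(X_t)+\int_0^tg(X_s)\,ds$ is a martingale with bounded increments over unit intervals. This gives the strong law.

Komorowski and Walczuk [14] prove the central limit theorem for Lipschitz observables of a stochastically continuous Feller process that contracts the Wasserstein distance exponentially, under moment conditions. Apply it with the bounded metric $d^\alpha$, for which the moment conditions are trivial. ∎

## 3. Contraction modulo the control space

### 3.1 Schedules

By compactness of $Y$, the operators $B(t):H^s\to H^{s-1}$ are uniformly bounded for each $s\geq 0$. So the linearised equation satisfies $\frac d{dt}|\xi|_s^2+|\xi|_{s+1}^2\le C_s|\xi|_s^2$. Hence, for some $\Lambda>0$,
$$\|J_{r,t}\|_{H\to H}\le e^{\Lambda(t-r)},\qquad \|J_{t-1,t}\|_{H\to H^1}\le C. \tag{3.1}$$
Each $N_i$ is Lipschitz from $Y$ to $H^{-1}$, because the closed convex hull of $Y$ is compact. The same energy estimate therefore gives, for two trajectories,
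$$|u(t)-\tilde u(t)|\le e^{\Lambda t}\big(|u(0)-\tilde u(0)|+C\,\mathrm{Leb}\{r\le t:i(r)\ne\tilde\imath(r)\}\big). \tag{3.2}$$
Trajectories are Lipschitz and piecewise $C^1$ in every $H^s$, with uniform bounds. None of these constants depends on the rates.

A *schedule* on $[0,T]$ consists of a path $\mathbf i=(i_0,\dots,i_n)$ in the graph and switching times
$$\tau=(t_1,\dots,t_n)\in\Delta_n=\{0<t_1<\dots<t_n<T\}.$$
By (3.2), inserting short visits to other regimes barely changes a trajectory. So an accessible point can be approached by schedules with any prescribed first and last regimes.

Let $\Psi_{\mathbf i}(u,\tau)$ be the endpoint of the trajectory that starts at $u$ and follows the schedule. The map $(t,u)\mapsto\Phi_i^t(u)$ is $C^\infty$ on its open domain in $(0,\infty)\times H$ [11, §3.4]. So $\Psi_{\mathbf i}$ is $C^\infty$ on a neighbourhood of $Y\times\Delta_n$ in $H\times\Delta_n$. By the chain rule,
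$$D_u\Psi_{\mathbf i}=J_{0,T},\qquad \partial_{t_k}\Psi_{\mathbf i}=J_{t_k,T}(F_{i_{k-1}}-F_{i_k})(u(t_k)).$$

The random schedule of the process has density
$$p_{\mathbf i}(u,\tau)=\prod_{k=1}^nq_{i_{k-1}i_k}(u(t_k))\,\exp\Big(-\int_0^T\sum_jq_{i(t)j}(u(t))\,dt\Big).$$
Thus
$$P_Tg(u,i)=\sum_{\mathbf i:\,i_0=i}\int_{\Delta_n}g(\Psi_{\mathbf i}(u,\tau),i_n)\,p_{\mathbf i}(u,\tau)\,d\tau. \tag{3.3}$$
By (S3) and (3.2), for $T$ in a bounded interval,
$$c^{n+1}\le p_{\mathbf i}\le C^{n+1},\qquad \operatorname{Lip}_{(u,\tau)}p_{\mathbf i}\le C^{n+1}. \tag{3.4}$$
These bounds are summable in (3.3), since there are at most $|I|^n$ paths with $n$ switchings and $\Delta_n$ has volume $T^n/n!$.

Define the **control space** and the **residual norm** by
$$R_t=\operatorname{span}\{J_{t_k,t}(F_{i_{k-1}}-F_{i_k})(u(t_k)):t_k\le t\},$$
$$\rho_T=\sup_{|\xi|\le1}\operatorname{dist}(J_{0,T}\xi,R_T)=\sup\{|J_{0,T}^*\psi|:\psi\perp R_T,\ |\psi|\le1\}.$$
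Note that $J_{t,T}R_t\subset R_T$ and $\rho_T\le e^{\Lambda T}$.

### 3.2 The criterion

**Proposition 5.** *Suppose that $\sup_{x\in\mathcal X}\mathbb E_x\rho_T^\alpha<1$ for some $T>0$ and $\alpha\in(0,1]$. Then there is a finite-rank projection $\Pi$ with $\|P_t-\Pi\|_{C^\alpha\to C^\alpha}\le Ce^{-\gamma t}$, and there are finitely many ergodic measures. If an accessible point exists, the process has a spectral gap.*

*Proof.* **Step 1: regularisation.** Write $J=J_{0,T}$ and $V=D_\tau\Psi_{\mathbf i}:\mathbb R^n\to H$. For $\beta>0$ put
$$J_\beta=\beta(\beta+VV^*)^{-1}J.$$
The range of $V$ is the finite-dimensional space $R_T$, so $\|J_\beta\|$ decreases to $\rho_T$ as $\beta\downarrow0$. By dominated convergence, $\mathbb E_x\|J_\beta\|^\alpha$ is continuous in $x$. The open sets $\{x:\mathbb E_x\|J_\beta\|^\alpha<1\}$ increase to the compact space $\mathcal X$. So we can fix $\beta$ with
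$$\theta_0:=\max_x\mathbb E_x\|J_\beta\|^\alpha<1.$$

Fix $\eta>0$ with $\theta_0+\eta e^{\alpha\Lambda T}<1$. By (3.4) there are cutoffs $\chi_n\in C_c^\infty(\Delta_n;[0,1])$, equal to zero for all large $n$, such that $\mathbb P_x(\chi_n(\tau)\ne1)\le\eta$ for all $x$. Here $n$ is the random number of switchings, and $\chi_0=1$.

**Step 2: moving the switching times.** Let $x=(u,i)$ and $\tilde x=(u+\xi,i)$ be points of $\mathcal X$ with $|\xi|$ small. For each path, put
$$h(\tau)=-\chi_n(\tau)\,V^*(\beta+VV^*)^{-1}J\xi,$$
where $V$ and $J$ are evaluated at $(u,\tau)$.

Only finitely many paths have $h\not\equiv0$. For these, the derivatives of $\Psi_{\mathbf i}$ up to order two are bounded on a uniform neighbourhood of the compact set $Y\times\operatorname{supp}\chi_n$. Hence $\|h\|_{C^1}\le C|\xi|$. For small $\xi$, the map $\tau\mapsto\tau+h(\tau)$ is therefore a diffeomorphism of $\Delta_n$ onto itself, with Jacobian $1+O(|\xi|)$.

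We have $J\xi+Vh=(1-\chi_n)J\xi+\chi_nJ_\beta\xi$. Use Taylor's formula on $\operatorname{supp}\chi_n$ and (3.2) elsewhere. This gives
$$|\Psi_{\mathbf i}(u+\xi,\tau+h)-\Psi_{\mathbf i}(u,\tau)|\le|\xi|\big(\|J_\beta\|+e^{\Lambda T}\mathbf 1_{\chi_n\ne1}+C|\xi|\big).$$

Make this change of variables in formula (3.3) for $P_Tg(\tilde x)$. By (3.4), the resulting densities differ from $p_{\mathbf i}(u,\cdot)$ by $O(|\xi|)$ in $L^1$, summed over all paths. Therefore
$$|P_Tg(\tilde x)-P_Tg(x)|\le\big(\theta_0+\eta e^{\alpha\Lambda T}+C|\xi|^\alpha\big)[g]_\alpha|\xi|^\alpha+C\|g\|_\infty|\xi|.$$
For pairs of points that are not close, use the bound $2\|g\|_\infty$. We obtain, for some $\theta<1$ and all complex $g\in C^\alpha$,
$$[P_Tg]_\alpha\le\theta[g]_\alpha+C\|g\|_\infty. \tag{3.5}$$
The same computation with $h=0$ shows that the operators $P_t$, $t\le T$, are uniformly bounded on $C^\alpha$.

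**Step 3: the spectrum.** We apply the theorem of Ionescu Tulcea and Marinescu [13]. For a Markov operator on a compact metric space satisfying (3.5), it says that $P_T$ is power bounded on $C^\alpha$ and that $C^\alpha=\mathcal B_0\oplus\mathcal B_1$. Here $\mathcal B_0$ is the finite-dimensional span of the eigenvectors with eigenvalues of modulus one. The space $\mathcal B_1=\{g:\|P_T^ng\|_\alpha\to0\}$ is closed, and $P_T$ has spectral radius less than one on it.

Every $P_t$ commutes with $P_T$ and so preserves both spaces. On $\mathcal B_1$ it decays exponentially. On $\mathcal B_0$ it is a bounded continuous matrix semigroup with eigenvalues of modulus one. It is therefore diagonalisable there, with eigenvalues $e^{\mathrm i\omega t}$ for $\omega$ in a finite set $\Sigma\subset\mathbb R$. So every function $t\mapsto P_tg(x)$ is, up to $o(1)$, a trigonometric sum with frequencies in $\Sigma$.

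Suppose $P_tg=e^{\mathrm i\omega t}g$, normalised so that $\|g\|_\infty=g(x)=1$ for some $x$. Then $g(X_t)=e^{\mathrm i\omega t}$ almost surely under $\mathbb P_x$. Hence $P_t(g^m)(x)=e^{\mathrm im\omega t}$, so $m\omega\in\Sigma$ for all $m\ge1$. This forces $\omega=0$. Thus $P_t$ converges exponentially to the projection $\Pi$ onto $\mathcal B_0$ along $\mathcal B_1$.

An invariant measure satisfies $\mu(g)=\mu(\Pi g)$, so it is determined by its values on $\mathcal B_0$. Distinct ergodic measures are linearly independent, so there are finitely many.

Finally, let $p$ be accessible, fix $i\in I$, and let $g\in\mathcal B_0$ be real. If $g$ attains its maximum at $x$, then $g(X_t)=\max g$ almost surely under $\mathbb P_x$, for every $t$. By (3.4), each neighbourhood of $(p,i)$ has positive probability at some time. So $g(p,i)=\max g$. Likewise $g(p,i)=\min g$. Hence $\mathcal B_0$ consists of the constants. ∎

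## 4. Making the control space large

The *defect* of a subspace $R\subset H$ is
$$\operatorname{def}R=\sup_{|\xi|_1\le1}\operatorname{dist}(\xi,R).$$
We use three elementary facts.

1. If $\varphi\perp R$, then $|\varphi|_{-1}\le(\operatorname{def}R)\,|\varphi|$.
2. A family with dense span has finite subfamilies whose spans have arbitrarily small defect. This holds because the unit ball of $H^1$ is compact in $H$.
3. The condition $\operatorname{def}\operatorname{span}(v_1,\dots,v_n)<\delta$ is open in $(v_1,\dots,v_n)$. To see this, choose a basis among the $v_k$. The projections of the vectors with $|\xi|_1\le1$ have bounded coordinates in that basis.

**Lemma 6.** *Let (H) hold on a compact set $Y_0\subset Y$, and let $\delta>0$ and $i\in I$. There are a path $\mathbf i$ starting at $i$, a nonempty open set $U\subset\{0<t_1<\dots<t_n<1\}$ and $\varepsilon_0>0$ with the following property. For all $u\in Y_0$, $\tau\in U$ and $0<\varepsilon<\varepsilon_0$, the schedule $(\mathbf i,\varepsilon\tau)$ started at $u$ has $\operatorname{def}R_\varepsilon<\delta$.*

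*Proof.* By facts 2 and 3 and compactness of $Y_0$, there are $m\in\mathbb N$ and $r_0>0$ with this property. If $u\in Y_0$ and a subspace is within distance $r_0$ of every $G_b(u)$ with $|b|<m$, then its defect is less than $\delta$.

**Step 1: a formal model.** Let $E$ be the real vector space whose basis is the set of symbols of length less than $m$. Let $a_j:E\to E$ put the letter $j$ in front of a symbol, giving zero if the length reaches $m$.

Consider a schedule $\sigma$ with path $(i_0,\dots,i_n)$ and holding times $s_0,\dots,s_n$. View $e_k=(i_{k-1},i_k)$ as a symbol of length zero, and put
$$z_k=e^{-s_na_{i_n}}\cdots e^{-s_ka_{i_k}}e_k,\qquad Z(\sigma)=\operatorname{span}(z_1,\dots,z_n).$$
We claim that $Z(\sigma)=E$ for some $\sigma$. The proof is a maximal rank argument, as in [23].

Choose $\sigma$ with $\dim Z(\sigma)$ maximal, and put $Q=e^{-s_na_{i_n}}\cdots e^{-s_0a_{i_0}}$. Let $\tilde\sigma$ be any schedule ending in regime $i_0$. Running $\tilde\sigma$ and then $\sigma$ gives the space $Z(\sigma)+QZ(\tilde\sigma)$. By maximality, $Z(\tilde\sigma)\subset Q^{-1}Z(\sigma)$.

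Given a symbol $b=(j_1,\dots,j_\ell;e)$, let $\tilde\sigma$ begin with the switching $e$. Let it then visit $j_\ell,\dots,j_1$ for times $r_\ell,\dots,r_1$, and end in $i_0$. This is possible by strong connectivity. Letting all other holding times tend to zero, we get
$$e^{-r_1a_{j_1}}\cdots e^{-r_\ell a_{j_\ell}}e\in Q^{-1}Z(\sigma)\qquad(r_1,\dots,r_\ell>0).$$
The coefficient of $r_1\cdots r_\ell$ in this polynomial is $\pm b$. So $Q^{-1}Z(\sigma)=E$, which proves the claim.

Adding an initial piece, we may assume that $\sigma$ starts at $i$. Multiplying all times by $c$ acts on the $z_k$ by the invertible map $b\mapsto c^{|b|}b$, so we may assume that its duration is one. Let $U$ be a small neighbourhood of its switching times. For $\tau\in U$, each symbol is a combination of the $z_k$ with uniformly bounded coefficients.

**Step 2: Taylor expansion.** Let $G$ be one of the fields $G_b$, and suppose the regime is $j$ on $[r,t]$. On this interval,
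$$\tfrac{d}{ds}G(u(s))=DF_j(u(s))\,G(u(s))+[F_j,G](u(s)).$$
Duhamel's formula gives
$$J_{r,t}G(u(r))=G(u(t))-\int_r^tJ_{s,t}[F_j,G](u(s))\,ds.$$
Iterating,
$$J_{r,t}G(u(r))=\sum_{\ell<m}\frac{(r-t)^\ell}{\ell!}\big((\operatorname{ad}F_j)^\ell G\big)(u(t))+O((t-r)^m).$$
The error is uniform in $H$, by (3.1) and because each bracket is bounded on $Y$.

Apply this on the successive intervals of the schedule $(\mathbf i,\varepsilon\tau)$. The $k$th vector spanning $R_\varepsilon$ equals $\pi_\varepsilon z_k+O(\varepsilon^m)$, where $\pi_\varepsilon:E\to H$ is the linear map $b\mapsto\varepsilon^{|b|}G_b(u(\varepsilon))$.

By Step 1, $\varepsilon^{|b|}G_b(u(\varepsilon))$ lies within $O(\varepsilon^m)$ of $R_\varepsilon$. Also $G_b(u(\varepsilon))=G_b(u)+O(\varepsilon)$. Hence $\operatorname{dist}(G_b(u),R_\varepsilon)=O(\varepsilon)$ for $|b|<m$, uniformly in $u$ and $\tau$. For small $\varepsilon$ this is less than $r_0$. ∎

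**Lemma 7.** *Let (K) hold at $p\in Y$, and let $\delta>0$. Then some schedule started at $p$ has $\operatorname{def}R_T<\delta$ at its final time $T$.*

*Proof.* Choose distinct $s_1,\dots,s_l>0$ such that the vectors $e^{s_kL}F_j(p)$ span a space of defect less than $\delta$. Take $T>\max_k s_k$. Stay in regime $0$, except on the intervals $[T-s_k,T-s_k+\varepsilon]$. On each of these, follow a fixed closed path from $0$ that visits all regimes.

Let $\varepsilon\to0$. By (3.2), $u(t)\to p$ uniformly. So $\|B(t)-DN_0(p)\|_{H\to H^{-1}}\to0$ in $L^2(0,T)$. The energy estimate then gives $\|J_{r,T}-e^{(T-r)L}\|\to0$, uniformly in $r$.

Thus the vectors spanning $R_T$ converge to $e^{s_kL}(F_i-F_j)(p)$, with $(i,j)$ running over the edges of the closed path. Since $F_0(p)=0$, these limits span the same space as the vectors $e^{s_kL}F_j(p)$. Now use fact 3. ∎

**Lemma 8.** *Let (H) or (K) hold at an accessible point $p$. For every $\delta>0$,*
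$$\inf_{x\in\mathcal X}\mathbb P_x\big(\operatorname{def}R_t<\delta\text{ for some }t<t_0\big)\to1\qquad\text{as }t_0\to\infty.$$

*Proof.* By Lemma 6 or 7, some schedule started at $p$ achieves defect less than $\delta$. By fact 3, it also does so from all points of $Y$ near $p$. From any $x$, we can first go near $p$ and then run this schedule.

The combined schedule still works after a small change of the initial point and of the switching times. By (3.4) and compactness of $\mathcal X$, there are $T_1,c>0$ such that, from every $x$, the defect falls below $\delta$ before time $T_1$ with probability at least $c$.

The control space of a restarted process is contained in that of the original process. By the Markov property, the probability of failure up to time $kT_1$ is at most $(1-c)^k$. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Put $\delta=1/(2C_0)$. Fix $\eta>0$ with $\eta\Lambda<(1-\eta)\kappa/2$. By Lemma 8, there is $t_0$ such that, from every $x$, with probability at least $1-\eta$ there is $t<t_0$ with $\operatorname{def}R_t<\delta$.

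On this event, let $T\ge t_0$, let $\psi\perp R_T$ with $|\psi|\le1$, and put $\varphi=J_{t,T}^*\psi$. Since $J_{t,T}R_t\subset R_T$, we have $\varphi\perp R_t$. So $C_0|\varphi|_{-1}\le|\varphi|/2$ by fact 1, and (Sq) gives $|\varphi|\le2C_0e^{-\kappa(T-t)}$. As $J_{0,T}^*\psi=J_{0,t}^*\varphi$, we conclude that
$$\rho_T\le2C_0e^{(\Lambda+\kappa)t_0}e^{-\kappa T}.$$

Fix $T$ so large that the right side is at most $e^{-\kappa T/2}$. Then
$$\sup_x\mathbb E_x\rho_T^\alpha\le(1-\eta)e^{-\alpha\kappa T/2}+\eta e^{\alpha\Lambda T}.$$
At $\alpha=0$ the right side equals one and has negative derivative. So Proposition 5 applies for small $\alpha>0$. ∎

**Proof of Theorem 3.** If $\operatorname{def}R_t<\delta$ for some $t\in[1,2]$, then (3.1) gives
$$\rho_2\le\|J_{t,2}\|\;\delta\;\|J_{0,t}\|_{H\to H^1}\le C_1\delta.$$
Take $\delta=1/(2C_1)$. Apply Lemma 6 with $Y_0=Y$ for each initial regime, and let $\varepsilon=1/\lambda$ with $\lambda$ large.

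On an interval of length $1/\lambda$, a schedule with $n$ switchings has density at least $\lambda^ne^{-|I|\Gamma}$. The set $\varepsilon U$ has volume $\lambda^{-n}\operatorname{vol}U$. So, from any state, the process follows one of the schedules of Lemma 6 with probability at least some $c>0$ independent of $\lambda$.

The interval $[1,2]$ contains $\lfloor\lambda\rfloor$ consecutive intervals of length $1/\lambda$. Hence
$$\sup_x\mathbb E_x\rho_2\le\tfrac12+e^{2\Lambda}(1-c)^{\lfloor\lambda\rfloor}.$$
For large $\lambda$ this is less than one, and Proposition 5 applies with $\alpha=1$. ∎

## 6. A cone inequality

For $\kappa>0$ outside the spectrum of $A$, put
$$\Theta=\operatorname{sign}(A-\kappa),\qquad \|\xi\|_{(\kappa)}^2=\langle|A-\kappa|\xi,\xi\rangle.$$

**Lemma 9.** *Let $\zeta\in L^2_{\rm loc}(H^1)$, with $\zeta'\in L^2_{\rm loc}(H^{-1})$, solve $\zeta'=-A\zeta+\mathcal C(s)\zeta$ in $H$ or its complexification. Suppose that $\operatorname{Re}\langle\mathcal C(s)\zeta,\Theta\zeta\rangle\le\|\zeta\|_{(\kappa)}^2$ for almost every $s$. Then*
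$$|\zeta(s)|^2\le e^{-2\kappa s}|\zeta(0)|^2+2\kappa|\zeta(s)|_{-1}^2.$$

*Proof.* Put $Q=\langle\zeta,\Theta\zeta\rangle$. Then
$$\tfrac12Q'+\kappa Q=-\|\zeta\|_{(\kappa)}^2+\operatorname{Re}\langle\mathcal C\zeta,\Theta\zeta\rangle\le0.$$
So $Q(s)\le e^{-2\kappa s}|\zeta(0)|^2$. Finally, $|\zeta|^2=Q+2|\mathbf 1_{A<\kappa}\zeta|^2\le Q+2\kappa|\zeta|_{-1}^2$. ∎

**Corollary 10.** *Property (Sq) holds if, for some such $\kappa$,*
$$|\langle DN_i(u)\xi,\varphi\rangle|\le\|\xi\|_{(\kappa)}\|\varphi\|_{(\kappa)}\qquad(i\in I,\ u\in Y,\ \xi,\varphi\in H^1).$$

*Proof.* Apply Lemma 9 to $\zeta(s)=J^*_{T-s,T}\psi$, for which $\mathcal C(s)=B(T-s)^*$. ∎

In particular, (Sq) holds when the operators $DN_i(u)$ are uniformly bounded on $H$ and the spectrum of $A$ has arbitrarily long gaps. This covers reaction–diffusion systems on a circle or a sphere.

## 7. The Navier–Stokes equations

### 7.1 The standing assumptions

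Let $W^s$ be the mean-zero Sobolev space on $M$, with norm $\|w\|_s=\|(-\Delta)^{s/2}w\|_{L^2}$. Take
$$H=W^1,\qquad A=-\nu\Delta,\qquad N_i(w)=-\{\Delta^{-1}w,w+2\Omega z\}+f_i.$$
Then $H^s=W^{s+1}$. Condition (S1) holds because multiplication by a function of Sobolev regularity $s+2$ preserves regularity $s$.

Equation (1.1) is globally well posed in $L^2_0$ [12, 17]. The transport and Coriolis terms are orthogonal to $w$ in $L^2$. So
$$\|w(t)\|_0\le e^{-\nu t}\|w(0)\|_0+\nu^{-1}\max_i\|f_i\|_0. \tag{7.1}$$
For integers $s\ge1$, the usual product estimates give
$$\tfrac d{dt}\|w\|_s^2+\nu\|w\|_{s+1}^2\le C_s(1+\|w\|_1^2)(1+\|w\|_s^2).$$

Consider all solutions, for all switching signals, with $\|w(0)\|_0\le1+\nu^{-1}\max_i\|f_i\|_0$. By the uniform Gronwall lemma and induction on $s$, their values at times $t\ge1$ are bounded in every $W^s$. Let $Y$ be the closure in $H$ of the set of these values.

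Then (S2) holds. By (7.1), every solution lies in $Y$ from time $1+\nu^{-1}\log(1+\|w(0)\|_0)$ on. The point $0\in Y$ is accessible, because $f_0=0$.

### 7.2 Squeezing on the sphere

At degree $k$, the gaps in the spectrum of $A$ are about $2\nu k$. The transport term is also of order $k$, with a large constant, so the gaps alone are not enough. We conjugate the transport term to a skew-symmetric operator that commutes with $A$.

The construction uses Weinstein's averaging over closed geodesics [25], as applied to Schrödinger equations in [3]. A related removal of advection in one space dimension appears in [15].

**Proposition 11.** *On $S^2$, equation (1.1) satisfies (Sq) for all $\nu>0$, all $\Omega$ and all smooth forces.*

*Proof.* Let $\mathrm{OP}^m$ be the Fréchet space of scalar pseudodifferential operators of order $m$ on $S^2$. We use the following standard facts [24].

- Operators in $\mathrm{OP}^0$ are bounded on every Sobolev space.
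- Orders add under composition, and $[\mathrm{OP}^m,\mathrm{OP}^{m'}]\subset\mathrm{OP}^{m+m'-1}$. Both operations are continuous.
- The operator $K=(-\Delta+\frac14)^{1/2}-\frac12$ is a classical elliptic element of $\mathrm{OP}^1$ (Seeley's theorem).
- If $b$ ranges over a bounded subset of $\mathrm{OP}^m$, then $b_\theta=e^{\mathrm i\theta K}be^{-\mathrm i\theta K}$ ranges over a bounded subset of $\mathrm{OP}^m$ for $0\le\theta\le2\pi$, and depends smoothly on $\theta$ (Egorov's theorem).

On $\mathcal H_k$ we have $K=k$. Hence $e^{2\pi\mathrm iK}=1$ and $A=\nu(K^2+K)$. We work with complex functions. All operators below preserve mean-zero functions, and all bounds are uniform over trajectories.

**Step 1: the adjoint equation.** Let $v=\nabla^\perp\Delta^{-1}w$ be the velocity. Then
$$B\xi=-v\cdot\nabla\xi-\{\Delta^{-1}\xi,w+2\Omega z\}.$$
The map $\mathcal U=(-\Delta)^{1/2}$ is unitary from $H$ to $L^2_0$, and $\mathcal UB\,\mathcal U^{-1}=-v\cdot\nabla$ modulo $\mathrm{OP}^0$. So $\varphi(s)=\mathcal UJ^*_{T-s,T}\psi$ solves
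$$\varphi'=(-A+b(s)+r(s))\varphi,\qquad b(s)=v(T-s)\cdot\nabla,$$
with $r(s)$ bounded on $L^2_0$.

Since $v$ is divergence free, $b$ is skew-symmetric. The velocity is continuous across switching times, and $v$ and $\partial_tv$ are bounded in every $C^l$. So $b$ and $\partial_sb$ are bounded in $\mathrm{OP}^1$.

**Step 2: averaging.** Define elements of $\mathrm{OP}^1$ by
$$\bar b=\frac1{2\pi}\int_0^{2\pi}b_\theta\,d\theta,\qquad c=\frac1{2\pi}\int_0^{2\pi}\theta\,b_\theta\,d\theta.$$
The function $b_\theta$ is $2\pi$-periodic, and $\partial_\theta b_\theta=\mathrm i[K,b_\theta]$. So $\bar b$ is skew-symmetric and commutes with $K$. Integration by parts gives $\mathrm i[K,c]=b-\bar b$. Put
$$S=-\frac{\mathrm i}{2\nu}\,c\,(K+1)^{-1}\in\mathrm{OP}^0.$$
Modulo $\mathrm{OP}^0$,
$$[A,S]\equiv2\nu[K,S]K=(\bar b-b)(K+1)^{-1}K\equiv\bar b-b.$$

**Step 3: conjugation.** Put $\mathcal A=-A+b$. Then $[S,\mathcal A]=[A,S]+[S,b]\equiv\bar b-b$ modulo $\mathrm{OP}^0$. Hence $[S,[S,\mathcal A]]\in\mathrm{OP}^0$. The operators $e^{aS}$, $|a|\le1$, are bounded on each Sobolev space. Taylor's formula gives
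$$e^S\mathcal Ae^{-S}=\mathcal A+[S,\mathcal A]+\int_0^1(1-a)\,e^{aS}[S,[S,\mathcal A]]e^{-aS}\,da.$$
This equals $-A+\bar b$ plus an operator bounded on $L^2_0$.

The operator $S$ depends linearly on $b$. So $\partial_sS$ is bounded in $\mathrm{OP}^0$, and $(\partial_se^S)e^{-S}$ is bounded on $L^2_0$. Consequently $\zeta=e^S\varphi$ solves
$$\zeta'=-A\zeta+\bar b(s)\zeta+r_1(s)\zeta,\qquad\|r_1(s)\|_{L^2_0\to L^2_0}\le C_2.$$

**Step 4: the cone.** Take an integer $k\ge\max(1,C_2/\nu)$ and put $\kappa=\nu k^2$. The eigenvalues of $A$ are $\nu l(l+1)$, $l\geq1$, so $|A-\kappa|\ge\nu k\ge C_2$.

The operator $\bar b$ is skew-symmetric and commutes with $\Theta$, so $\operatorname{Re}\langle\bar b\zeta,\Theta\zeta\rangle=0$. Lemma 9 therefore applies in $L^2_0$, and gives
$$\|\zeta(s)\|_0\le e^{-\kappa s}\|\zeta(0)\|_0+C\|\zeta(s)\|_{-1}.$$
The operators $e^{\pm S}$ are bounded on $L^2_0$ and on $W^{-1}$. So $\varphi$ satisfies the same inequality up to a constant factor. This is (Sq). ∎

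### 7.3 Proof of Theorem 1

**Case (a).** We check (K) at $0$. Up to sign, $\{\cdot,z\}$ is differentiation in longitude. So $L=DF_0(0)$ satisfies
$$LY_k^m=\lambda_{km}Y_k^m,\qquad\lambda_{km}=-\nu k(k+1)\pm\frac{2\mathrm i\Omega m}{k(k+1)},$$
with a sign fixed by the orientation. Since $\Omega\ne0$, these eigenvalues are distinct.

Suppose $\varphi\in H$ is orthogonal to all $e^{tL}f_j$. For each $j$ this reads
$$\sum_{k,m}c_{km}e^{\lambda_{km}t}=0\quad(t>0),\qquad c_{km}=k(k+1)\langle f_j,Y_k^m\rangle\overline{\langle\varphi,Y_k^m\rangle},$$
where the inner products are in $L^2$ and $\sum|c_{km}|<\infty$.

Suppose some $c_{km}$ is nonzero, and take the least such $k$. Multiply by $e^{\nu k(k+1)t}$ and let $t\to\infty$. Then a nonzero trigonometric sum with distinct frequencies tends to zero, which is impossible. So all $c_{km}$ vanish, for every $j$. The hypothesis gives $\varphi=0$.

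**Brackets.** For the other two cases we check (H) everywhere. By the Jacobi identity, the span of the fields $G_b$ is an ideal in the Lie algebra generated by the $F_j$. Let $\mathcal V$ be the space of constant fields in this ideal. It contains each $f_j=F_j-F_0$. For $g,g'\in\mathcal V$ it also contains
$$[g',[F_0,g]]=\{\Delta^{-1}g,g'\}+\{\Delta^{-1}g',g\}.$$
If $g$ and $g'$ are eigenfunctions of $\Delta$ with different eigenvalues, this is a nonzero multiple of $\{g,g'\}$. The same holds in the complexification of $\mathcal V$. It suffices to show that $\mathcal V$ is dense.

**Case (b).** This saturation argument is of the type used in [1]. Poisson brackets with $\mathcal H_1$ generate the rotations, which act irreducibly on $\mathcal H_k$. So for $k\ge2$, the space $\mathcal V\cap\mathcal H_k$ is either $0$ or $\mathcal H_k$. Thus $\mathcal V$ contains $\mathcal H_1$, $\mathcal H_2$ and $\mathcal H_3$.

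The function $z(x+\mathrm iy)$ is a harmonic of degree two, and
$$\{z(x+\mathrm iy),(x+\mathrm iy)^k\}=\pm\mathrm ik\,(x+\mathrm iy)^{k+1}.$$
So for $k\ge3$, $\mathcal H_k\subset\mathcal V$ implies $\mathcal H_{k+1}\subset\mathcal V$. Hence $\mathcal V$ is dense.

**Case (c).** From the modes $e^{\mathrm ik\cdot x}$ and $e^{\mathrm il\cdot x}$ we obtain $e^{\mathrm i(k+l)\cdot x}$ whenever $k$ and $l$ are not parallel and $|k|\ne|l|$. Starting from $\pm(1,0)$ and $\pm(1,1)$, this rule produces all of $\mathbb Z^2\setminus\{0\}$ [9, §4]. Hence $\mathcal V$ is dense.

**Conclusion.** In cases (a) and (b), Proposition 11 and Theorem 2 give a spectral gap on $Y\times I$. In case (c), Theorem 3 does. Decrease its rate so that $\gamma\le\nu$.

Bounded Lipschitz functions on $L^2_0\times I$ restrict to elements of $C^\alpha$, with controlled norm. Apply the Markov property at the time $t_*=1+\nu^{-1}\log(1+\|w(0)\|_0)$. Since $e^{\gamma t_*}\le C(1+\|w(0)\|_0)$, this gives the stated estimate for $t\ge t_*$, and the estimate is trivial for $t<t_*$. It implies uniqueness of $\mu$ on $L^2_0\times I$. ∎

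## 8. Spatial gene networks

We return to the subject of [7], with promoter switching in place of instantaneous bursts. Let the cell be a smooth bounded connected domain $O\subset\mathbb R^d$. Gene $k\in\{1,\dots,n\}$ has a promoter state $\sigma_k\in\{0,1\}$. Its product has concentration $u_k$, which satisfies
$$\partial_tu_k=d_k\Delta u_k-\gamma_ku_k+\sigma_k\,b_k(x)\,h_k\big(\langle c_k,u_1\rangle,\dots,\langle c_k,u_n\rangle\big)$$
with Neumann boundary conditions and $d_k,\gamma_k>0$.

The functions $b_k,c_k\in C_c^\infty(O)$ describe where the product is released and where the gene senses concentrations. The regulation functions $h_k:\mathbb R^n\to[0,\infty)$ are smooth and bounded. Promoters flip one at a time, at positive bounded rates that are Lipschitz on $H=L^2(O)^n$.

**Theorem 12.** *Suppose that, for each $k$, $h_k(0)>0$ and no Neumann eigenfunction of $\Delta$ is orthogonal to $b_k$. Then the process has a unique invariant probability measure on $H\times\{0,1\}^n$, and it satisfies the mixing estimate of Theorem 1, with $u$ in place of $w$.*

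There is no restriction on the strength or sign of the feedback, or on the size of the rates. The hypothesis on $b_k$ requires a simple Neumann spectrum. When the spectrum is simple, the hypothesis holds for generic $b_k$ supported in any given closed ball in $O$, by the Baire argument of Section 1.

*Proof.* Let $A=\operatorname{diag}(-d_k\Delta+\gamma_k)$. Each $N_\sigma$ is smooth and bounded, with values in a fixed finite-dimensional subspace of $H^\infty$. So (S1) holds. Duhamel's formula gives $|u(t)|_s\le C_s(1+e^{-ct}|u(0)|)$ for $t\ge1$. We define $Y$ from an absorbing ball as in §7.1.

With all promoters off, solutions tend to $0$, so $0$ is accessible. At this equilibrium $L=-A$. If only gene $k$ is on, then $F_\sigma(0)$ equals $h_k(0)b_k$ in component $k$ and zero in the others. The exponential sum argument of §7.3, applied in each component, gives (K).

It remains to check (Sq). The operator $DN_\sigma(u)$ is a sum of rank-one operators built from a fixed finite set $\mathcal F\subset H^\infty$, with coefficients bounded on $Y$. Hence
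$$|\langle DN_\sigma(u)\xi,\varphi\rangle|\le C\max_{y\in\mathcal F}\big||A-\kappa|^{-1/2}y\big|^2\;\|\xi\|_{(\kappa)}\|\varphi\|_{(\kappa)}.$$
By Weyl's law, $A$ has $O(R^{d/2})$ eigenvalues below $3R$. So for large $R$ there is $\kappa\in[R,2R]$ at distance at least $cR^{-d/2}$ from the spectrum. For $y\in H^\infty$,
$$\big||A-\kappa|^{-1/2}y\big|^2\le\frac2R|y|^2+CR^{d/2}|\mathbf 1_{A>R/2}\,y|^2\longrightarrow0\qquad(R\to\infty).$$
So Corollary 10 applies for large $R$. Theorem 2 gives a spectral gap on $Y\times\{0,1\}^n$, and we conclude as in §7.3. ∎
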